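\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\dd{\,\mathrm d}
\newcommand\ind[1]{\boldsymbol1\{#1\}}
\newcommand\tO{\widetilde O}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}

\title[Robbins' problem: convergence and memory]
{Hiring one candidate optimally: the rate of convergence and the price of
finite memory in Robbins' problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

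\begin{document}

\begin{abstract}
In Robbins' problem, exactly one of $n$ candidates with i.i.d.\ uniform values
is to be hired on-line, with the least possible expected final rank $v_n$.
The optimal strategy depends on the whole history and has no known closed form.
We show that its asymptotics are nevertheless governed by a single constant
$\kappa\ge2$, the limit of $n$ times the expected hired value.
The distance from $v_n$ to its limit is asymptotically $\kappa\log n/n$.
The best strategy that remembers only the $r$ best values seen so far loses
asymptotically $\kappa/(5r^2)$; this gives a quantitative answer to a question
by Bruss. The optimal rank has variance $\frac43\kappa\log n+O(1)$.
The proofs rest on a conservation law, obtained by inserting or deleting one
candidate.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In a \emph{hiring problem}, candidates with independent random values are
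interviewed in turn, and each is accepted or rejected before the next is seen.
Most work on the subject fixes a plausible strategy and finds its asymptotic
behaviour, see e.g.\ \cite{KPS,Broder}. Janson \cite{Janson} does this for a
general class of strategies whose threshold is an order statistic of the values
seen. He also points out that no strategy can be called optimal, because the
number of hired candidates competes with their quality. The competition
disappears if exactly one candidate is hired and her quality is measured by her
final rank. There is then an optimal strategy, and the present paper studies its
asymptotic behaviour.

Formally, let $X_1,\dots,X_n$ be independent and uniform on $(0,1)$, small
values being good, and let $R_k:=\#\{i\le n:X_i\le X_k\}$. A \emph{strategy} is
a stopping time $\rho\in\{1,\dots,n\}$, possibly randomized. \emph{Robbins'
problem} is to find
\begin{equation}
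 v_n:=\min_\rho \E R_\rho
\end{equation}
and the optimal strategy $\tau=\tau_n$, and to describe them for large $n$.

If only relative ranks are observed, the problem was solved by Chow, Moriguti,
Robbins and Samuels \cite{CMRS}, and the limiting value is $3.869\ldots$.
Much less is known when the values are observed. Bruss and Ferguson \cite{BF93}
showed that
\begin{equation}\label{mono}
 v_n\le v_{n+1}\le 7/3,\qquad n\ge1,
\end{equation}
so that $v:=\lim v_n$ exists, and that $v\ge1.908$; this and standard
inequalities are essentially all that we need from the literature.
Strategies that ignore the past give about $2.3266$ \cite{BF93,ASC}, which was
improved slightly by Meier and S\"ogner \cite{MS}.
The optimal strategy depends on all earlier values \cite{BF96}, and Gnedin
\cite{Gnedin} showed that this dependence survives in the limit.
Exact solutions are known only for $n\le4$ \cite{DS}. Recent work gives the
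optimality equations \cite{GM}, numerical results for moderate $n$
\cite{BBMR,GM}, and solutions of truncated problems in low dimension \cite{GC}.

The survey by Bruss \cite{Bruss} singles out three questions, see also
\cite{GM}: the limit of $v_n$, the form of the optimal strategy, and how to come
within $\eps$ of the optimum while remembering only a fixed number of
observations. We find the rate at which the limit is approached, the behaviour
of the optimal strategy in its last phase, and the amount of memory required.
All three are expressed in one constant.

\begin{theorem}\label{T1}
The limit $\kappa:=\lim_{n\to\infty} n\E X_{\tau_n}$ exists, and
$2\le\kappa<\infty$. Uniformly in $1\le m<n$,
\begin{equation}\label{tail}
 \P(\tau_n>n-m)=\frac\kappa2\Bigl(\frac mn\Bigr)^2
 \Bigl(1+O\bigl((m/n)^{1/13}+m^{-1/2}\bigr)\Bigr).
\end{equation}
Furthermore, $\Var R_{\tau_n}=\frac43\kappa\log n+O(1)$.
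\end{theorem}

It was known that $n\E X_{\tau_n}$ is bounded; this was proved by Gnedin and
Iksanov \cite{GI}, settling an earlier conjecture.

\begin{theorem}\label{T2}
As $n\to\infty$,
\begin{equation}
 v_n=v-\bigl(\kappa+o(1)\bigr)\frac{\log n}{n}.
\end{equation}
\end{theorem}

We say that a strategy has \emph{memory $r$} if its decision at step $k$ depends
only on $k$, $X_k$, the $r$ smallest of $X_1,\dots,X_{k-1}$, and independent
randomization. Such strategies were studied numerically in \cite{BBMR,GM}.
Let $v_n(r)$ be the infimum of their expected ranks.

\begin{theorem}\label{T3}
There is a constant $C$ such that, for all $n\ge1$ and $r\ge2$,
\begin{equation}\label{t3a}
 v_n(r)-v_n\le Cr^{-2}\log^Cr .
\end{equation}
Moreover, as $r\to\infty$, uniformly in $n\ge r^2$,
\begin{equation}\label{t3b}
 v_n(r)-v_n=\frac{\kappa+o(1)}{5r^2}.
\end{equation}
\end{theorem}

Thus $\eps^{-1/2+o(1)}$ remembered values give an $\eps$-optimal strategy for
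every $n$. For large $n$, the number of best values that must be kept is
asymptotic to $(\kappa/5\eps)^{1/2}$ as $\eps\to0$. The upper bounds are attained
by a simple recipe: replace the forgotten values by equally spaced ones, and use
the optimal threshold for the resulting history. We know of no earlier rate for
either $v-v_n$ or $v_n(r)-v_n$.

The reason that exact asymptotics can be found is that the process has two
phases. While a fair fraction of the candidates remain, the history matters and
nothing is explicit. Later, the relevant ranks are large and close to $n$ times
the values, so the optimal strategy is close to that of Moser \cite{Moser} for
minimizing $\E X_\rho$. The second phase is rarely reached, but it produces the
leading terms in Theorems \ref{T2} and \ref{T3}. The first phase enters only
through the probability of getting that far, and a conservation law determines
this probability. An extra candidate costs $\E X_\tau$ as a competitor, and she
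brings a gain as an opportunity. Since $v_n$ hardly depends on $n$, the gain must
balance the cost, wherever in the sequence she is inserted.

Section \ref{Sgen} contains general estimates. Theorems \ref{T1}, \ref{T2} and
\ref{T3} are proved in Sections \ref{Scons}, \ref{Srate} and \ref{Smem},
respectively.

\begin{remark}
The threshold form of the optimal strategy is from \cite{BF96}. Comparing
horizons through minima over blocks is a familiar device, see
\cite{Gnedin,GC}. Lemma \ref{Lstab} is a margin argument of the kind used in
numerical optimal stopping, see e.g.\ \cite{Belomestny}.
\end{remark}

\begin{remark}
We do not determine the numerical values of $v$ and $\kappa$. Also, the lower
bound in \eqref{t3b} concerns strategies that keep the $r$ best values; it says
nothing about other ways of choosing what to remember.
\end{remark}

\section{Notation}

For a step $k<n$ we write
\begin{equation}
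 m=m_k:=n-k,\qquad y=y_k:=n/m,
\end{equation}
and we let $y_n:=n$. The letters $m$ and $y$ always refer to the step called $k$.

A \emph{history} is a sequence $h=(x_1,\dots,x_k)$ in $(0,1]$. We let
$N_h(x):=\#\{i:x_i\le x\}$ and $\Delta_h(x):=N_h(x)-kx$, and define
\begin{equation}\label{norm}
 \|h\|:=\sup_{0\le x<x'\le1}
 \frac{|\Delta_h(x')-\Delta_h(x)|}{(1+n(x'-x))^{1/2}\log(e+nx')}.
\end{equation}
Changing or adding one value changes $\|h\|$ by at most 1. For the history
$(X_1,\dots,X_k)$ we write $N_k$ and $\Delta_k$, and $\cF_k$ is the
$\sigma$-field that it generates. We put
$W:=1+\max_{k\le n}\|(X_1,\dots,X_k)\|$.

The \emph{regret} of a strategy $\rho$ is $\E R_\rho-v_n$.
We write $\E[X;A]$ for $\E[X\boldsymbol 1_A]$.
Positive constants $C,c$ may change between occurrences; they, and the constants
implicit in $O$ and $\asymp$, do not depend on $n$, $k$ or $r$.

\section{General estimates}\label{Sgen}

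For a history $h$ of length $k<n$, let $V(h)$ be the least conditional expected
rank, given $h$, over strategies that hire after step $k$. Let $F_h$ be the
distribution of the value hired by the optimal such strategy. Note that $V$ is a
symmetric function of $h$.

\begin{lemma}\label{Lsand}
If $h$ and $h'$ have the same length, and $\Gamma:=N_h-N_{h'}$, then
\begin{equation}
 \int\Gamma\dd F_h\le V(h)-V(h')\le\int\Gamma\dd F_{h'}.
\end{equation}
\end{lemma}

\begin{proof}
After $h$, use the strategy that is optimal after $h'$. Its expected rank is
$V(h')+\int\Gamma\dd F_{h'}$. The other inequality follows by symmetry.
\end{proof}

In particular, $V$ is weakly decreasing in each coordinate, and it varies by at
most 1 when one coordinate is changed.

Let $h$ have length $k-1$, where $1\le k<n$. Hiring the value $x$ at step $k$
gives expected rank $L_h(x):=1+N_h(x)+mx$. The advantage of doing so is
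$D_h(x):=V(h,x)-L_h(x)$, and
\begin{equation}\label{slope}
 D_h(x)-D_h(x')\ge L_h(x')-L_h(x)\ge m(x'-x),\qquad x<x'.
\end{equation}
Let $H(h):=\sup\{x:D_h(x)\ge0\}$. We write $L_k,D_k,H_k$ when
$h=(X_1,\dots,X_{k-1})$, and put $H_n:=1$. By backward induction,
\begin{equation}\label{bellman}
 V(h)=\int_0^1V(h,x)\dd x-\int_0^{H(h)}D_h(x)\dd x,
\end{equation}
and $\tau=\min\{k:X_k\le H_k\}$. Say that a strategy \emph{errs} at step $k$ if it
hires although $X_k>H_k$, or continues although $X_k\le H_k$. Telescoping
\eqref{bellman} shows that, for every strategy $\rho$,
\begin{equation}\label{regret}
 \E R_\rho-v_n=\sum_{k<n}\E\bigl[|D_k(X_k)|;\ \rho\ge k,\ \rho\text{ errs at }k\bigr].
\end{equation}

\begin{lemma}\label{Lstab}
Let $k<n$. For $a>0$,
\begin{equation}\label{margin}
 \P\bigl(|D_i(X_i)|\le a\text{ for some }i\le k\bigr)\le 2a(1+\log y).
\end{equation}
If $\rho$ has regret at most $\eps$, then $\rho$ and $\tau$ take the same
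decisions up to step $k$, except with probability
$O\bigl((\eps(1+\log y))^{1/2}\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{slope}, $\P(|D_i(X_i)|\le a)\le2a/m_i$, which gives \eqref{margin}.
By \eqref{regret}, the probability of an error with $|D_i(X_i)|>a$ is at most
$\eps/a$. Now optimize over $a$.
\end{proof}

We next recall Moser's problem. The least expected value that can be hired among
$m$ candidates is $u_m$, where $u_0=1$ and $u_{m+1}=u_m-u_m^2/2$.
\emph{Moser's strategy} attains it by hiring at step $i$ if $X_i\le u_{n-i}$.
Since $1/u_{m+1}=1/u_m+1/(2-u_m)$, we have, for $m\ge1$,
\begin{equation}\label{um}
 y/2\le nu_m\le 2y,\qquad u_m=2/m+O(m^{-3/2}).
\end{equation}
Hence, for $k<j\le n$ and fixed $\alpha>0$,
\begin{equation}\label{Pi}
 \Pi(k,j):=\prod_{k<i<j}(1-u_{m_i})\asymp\Bigl(\frac{y_k}{y_j}\Bigr)^2,
 \qquad \sum_{k<i<n}u_{m_i}y_i^{-\alpha}=O(y_k^{-\alpha}),
\end{equation}
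and $\Pi(k,j)\sim(y_k/y_j)^2$ if $m_j\to\infty$. The value hired by Moser's
strategy among $m$ candidates has a distribution $F^*_m$ with tail
\[
 \bar F_m(x)=\sum_{j<m}(u_j-x)_+\prod_{j<i<m}(1-u_i).
\]
Thus $\bar F_m(su_m)\le Cs^{-2}$ for $s>0$, and, as $m\to\infty$,
\begin{equation}\label{moserlaw}
 \bar F_m(su_m)\to\int_0^1 2t(1-st)_+\dd t=
 \begin{cases}1-2s/3,&s\le1,\\ 1/(3s^2),&s\ge1.\end{cases}
\end{equation}

The following routine lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{LW}
$\P(W>t)\le Ce^{-ct}$ for $t\ge0$.
\end{lemma}

By the triangle inequality, it follows that if we start from a history $h$, then
all later histories have norm at most $\|h\|+t$, except with probability
$Ce^{-ct}$.

\begin{lemma}\label{Lapp}
There is a constant $C_0\ge1$ such that the following holds, with
$z(h):=C_0(1+\|h\|)^3$. If $h$ has length $k-1$, where $1\le k<n$, then, for
$x\in[0,1]$ and with $z=z(h)$,
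\begin{gather}
 |V(h,x)-nu_m|\le zy^{2/3},\label{aV}\\
 |D_h(x)-n(u_m-x)|\le\tfrac12y^{-1/3}n|u_m-x|+zy^{2/3},\label{aD}\\
 |H(h)/u_m-1|\le4zy^{-1/3},\label{aH}\\
 \int_0^{H(h)}D_h(x)\dd x=\tfrac12nu_m^2\bigl(1+O(z^2y^{-1/3})\bigr).\label{aG}
\end{gather}
Moreover, after a history $g$ of length $k\ge0$, the mean of $F_g$ is
$O(z(g)u_m)$, and Moser's strategy gives expected rank $O(z(g)y)$.
\end{lemma}

\begin{proof}
Let $\eta:=\frac12y^{-1/3}$. For every history $g$, Young's inequality yields
\begin{equation}\label{young}
 |\Delta_g(x)|\le C\|g\|(1+nx)^{2/3}\le\eta nx+Cy^{2/3}(1+\|g\|)^3 .
\end{equation}
Since $R_\rho=nX_\rho+\Delta_n(X_\rho)$, it follows by Lemma \ref{LW} that, for
every strategy $\rho$ started after a history $g$ of length $k$,
\[
 \bigl|\E(R_\rho\mid g)-n\E(X_\rho\mid g)\bigr|
 \le\eta n\E(X_\rho\mid g)+Cy^{2/3}(1+\|g\|)^3 .
\]
Here $\E(X_\rho\mid g)\ge u_m$, with equality for Moser's strategy. This gives
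\eqref{aV} and the final claims.

Next, $L_h(x)=1+(n-1)x+\Delta_h(x)$, so \eqref{aV} and \eqref{young} give
\eqref{aD}, after increasing $C_0$. By \eqref{aD}, $D_h(x)$ has the sign of
$u_m-x$ when $n|u_m-x|>2zy^{2/3}$, which gives \eqref{aH}. Finally, integrate
\eqref{aD} and use \eqref{aH} to obtain \eqref{aG}.
\end{proof}

Let $Z:=C_0W^3$, which bounds $z(h)$ for all the histories $(X_1,\dots,X_k)$.
By Lemma \ref{LW}, for fixed $p$ and every event $A$,
\begin{equation}\label{absorb}
 \E[Z^p;A]\le y^{1/12}\P(A)+O(y^{-10}).
\end{equation}

\section{A conservation law}\label{Scons}

Let $S_k:=\P(\tau>k)$ and $\kappa_n:=n\E X_\tau$. By Lemma \ref{Lapp}, applied to
the empty history, $nu_n\le\kappa_n\le C$.

\begin{lemma}\label{Lcons}
Let $1\le k<n$ and $\gamma:=y^{-1/4}+m^{-1/2}$. Then $S_k\le Cy^{-2}$, and
\begin{equation}\label{cons}
 n(v_{n+1}-v_n)-C\gamma\le\kappa_n-2y^2S_k\le n(v_n-v_{n-1})+C\gamma .
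\end{equation}
\end{lemma}

\begin{proof}
Insert an extra candidate, with value $Y$, between steps $k$ and $k+1$. Follow
$\tau$, ignoring $Y$, except that $Y$ is hired if $\tau>k$ and $Y\le u_m$. Among
the $n+1$ candidates, $X_\tau$ has rank $R_\tau+\ind{Y<X_\tau}$ and $Y$ has rank
$1+N_n(Y)$. Hence
\[
 v_{n+1}\le v_n+\E X_\tau-\E\Bigl[\int_0^{u_m}
 \bigl(V(X_1,\dots,X_k)-1-nx-\Delta_k(x)\bigr)\dd x;\ \tau>k\Bigr].
\]
By \eqref{aV} and \eqref{young}, the integral is
$\frac12nu_m^2(1+O(Zy^{-1/3}))$. With $s:=\frac12(nu_m)^2S_k$, we thus obtain from
\eqref{absorb}
\[
 n(v_{n+1}-v_n)\le\kappa_n-s+Cy^{-1/4}s+Cy^{-8}.
\]
The left-hand side is nonnegative by \eqref{mono}. Hence $s\le C$ when $y$ is
large, and this is trivial when $y$ is bounded. Thus $S_k\le Cy^{-2}$, and the
first inequality in \eqref{cons} follows by \eqref{um}.

It follows from \eqref{aH} and \eqref{absorb} that, for fixed $p\ge1$,
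\begin{equation}\label{Hp}
 \E[H_k^p;\tau\ge k]=u_m^p\bigl(S_{k-1}+O(y^{-9/4})\bigr)=O(y^{-2}m^{-p}).
\end{equation}
In particular, $S_{k-1}-S_k=O(y^{-2}/m)$, and
\begin{equation}\label{late}
 n\E[X_\tau;\tau\ge k]=\frac n2\sum_{i\ge k}\E[H_i^2;\tau\ge i]=O(1/y).
\end{equation}

Now suppose that there are only $n-1$ candidates. Simulate a fictitious one,
$X_k$, at step $k$, and follow $\tau$. If $\tau=k$, reject the fictitious
candidate and continue optimally. Call the result $\rho$. Then
$\E R_\rho=v_n+\E[D_k(X_k);\tau=k]$, and the rank among the real candidates is
$R_\rho-\ind{X_k<X_\rho}$. Since $\P(X_k<X_\rho)\ge\E[X_\tau;\tau<k]$,
\[
 v_{n-1}\le v_n+\E\Bigl[\int_0^{H_k}D_k(x)\dd x;\ \tau\ge k\Bigr]-\E[X_\tau;\tau<k].
\]
Multiply by $n$. By \eqref{aG} and \eqref{absorb}, the middle term becomes
$2y^2S_k+O(\gamma)$. By \eqref{late}, the last becomes $\kappa_n+O(1/y)$. This is
the second inequality in \eqref{cons}.
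\end{proof}

Since $\E H_\tau^p=\sum_k\E[H_k^{p+1};\tau\ge k]$, summing \eqref{Hp} gives, for
$n\ge2$,
\begin{equation}\label{mom}
 \E(nH_\tau)^p=
 \begin{cases}O(1),&0<p<2,\\O(\log n),&p=2,\\O(n),&p=3.\end{cases}
\end{equation}

\begin{lemma}\label{Llift}
For every fixed integer $K\ge2$, as $n\to\infty$,
\[
 v_{Kn}-v_n=O(n^{-1}\log n),\qquad \kappa_{Kn}-\kappa_n=O(n^{-1/4}\log n).
\]
\end{lemma}

\begin{proof}
We use primes for the problem with $Kn$ candidates. Divide $X'_1,\dots,X'_{Kn}$
into $n$ consecutive blocks of length $K$, with minima $Y_1,\dots,Y_n$. Let
$\varphi(x):=1-(1-x)^K$ and $X_j:=\varphi(Y_j)$; these variables are independent
and uniform. Let $\sigma$ be the strategy that hires the first $X'_i$ such that
$\varphi(X'_i)\le H_j$, where $j$ is the block containing $i$. Then $\sigma$ lies
in block $\tau$, and $\xi:=X'_\sigma\le\varphi^{-1}(H_\tau)\le H_\tau$.

Call a value \emph{low} if it is at most $\varphi^{-1}(H_\tau)$. There are
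$N_n(H_\tau)$ blocks with a low minimum. Given $X_1,\dots,X_n$, each other value
in such a block is low with probability at most $H_\tau$. Let $A$ be the event
that block $\tau$ has two or more low values. Then $R'_\sigma-R_\tau$ is at most
$N_n(H_\tau)\boldsymbol1_A$ plus the number of low values that are not block
minima. Since $N_n(x)\le2nx+CZ$, we obtain from \eqref{mom}
\[
 \E R'_\sigma-v_n\le2K\E[H_\tau N_n(H_\tau)]=O(n^{-1}\log n).
\]
This proves the first claim.

By \eqref{mono}, the regret of $\sigma$ is also $O(n^{-1}\log n)$, so
$\P(\sigma\ne\tau')=O(n^{-1/2}\log n)$ by Lemma \ref{Lstab}. The Cauchy--Schwarz
inequality and \eqref{mom} now give
$Kn\E\xi-\kappa_{Kn}=O(n^{-1/4}\log n)$. Finally,
$|K\xi-X_\tau|\le KH_\tau\boldsymbol1_A+K^2H_\tau^2$, and hence
$Kn\E\xi-\kappa_n=O(n^{-1}\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Llift} with $K=2$, we have $v-v_n=O(n^{-1}\log n)$. Moreover, the
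limit $\kappa^*(n):=\lim_j\kappa_{2^jn}$ exists and is within
$O(n^{-1/4}\log n)$ of $\kappa_n$. The same lemma shows that
$\kappa^*(K)=\kappa^*(1)$ for every $K$. Hence
$\kappa_n=\kappa+O(n^{-1/4}\log n)$ with $\kappa:=\kappa^*(1)$, and
$\kappa\ge\lim nu_n=2$.

Taking $m=\lfloor n^{1/3}\rfloor$ in \eqref{cons}, we find
$v_{n+1}-v_n\le v_n-v_{n-1}+Cn^{-7/6}$. Consequently, with
$w:=\lfloor n^{1/12}\rfloor$,
\[
 v_n-v_{n-1}\le\frac{v_n-v_{n-w}}{w}+Cwn^{-7/6}=O(n^{-13/12}\log n).
\]
Now \eqref{cons}, for general $m$, yields \eqref{tail}. Hence \eqref{Hp} becomes
\begin{equation}\label{Hp2}
 \E[H_k^p;\tau\ge k]=\frac\kappa2\Bigl(\frac mn\Bigr)^2\Bigl(\frac2m\Bigr)^p
 \bigl(1+O(y^{-1/13}+m^{-1/2})\bigr).
\end{equation}
Summing this with $p=3$ gives $\E(nX_\tau)^2=\frac43\kappa\log n+O(1)$. Finally,
$|R_\tau-nX_\tau|\le CW(1+nX_\tau)^{2/3}$, so H\"older's inequality and
\eqref{mom} give $\E R_\tau^2=\E(nX_\tau)^2+O(1)$.
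\end{proof}

\section{The rate of convergence}\label{Srate}

We first show that the last phase is hardly affected by prescribing two early
values that are not very small. In this section, $\tO$ hides powers of $\log n$.

\begin{lemma}\label{Lplant}
Fix $0<\delta<1/10$. Let $\P^*$ be the distribution given $X_j=a$ and
$X_{j+1}=b$, where $j+1\le(1-\delta)n$ and $a,b\ge x_0:=n^{\delta-1}$. Then,
uniformly in $j,a,b$, in $x\in[0,1]$ and in $n^\delta\le m\le n^{1-2\delta}$,
\[
 \P^*(\tau=k,\ X_k\ge x)\ge\Bigl(\frac\kappa2-o(1)\Bigr)\Bigl(\frac mn\Bigr)^2
 \Bigl(\frac{2-o(1)}m-x\Bigr)_+-O(n^{-10}).
\]
\end{lemma}

\begin{proof}
Let $X^*$ be the sequence $X$ with $X_j,X_{j+1}$ replaced by $a,b$, and run the
optimal strategy on both sequences. Except with probability $O(n^{-10})$, all
histories of both have norm at most $\log^2n$. Except with a further probability
$2x_0$, also $X_j,X_{j+1}\ge x_0$.

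Let $k_1:=n-\lfloor n^{1-\delta/4}\rfloor$, and assume both events. For
$i\le k_1$, both thresholds are $\tO(n^{\delta/4-1})$ by \eqref{aH}, so both runs
reject every value $\ge x_0$. For $x<x_0$, $L_i(x)$ is the same in both runs.
By Lemma \ref{Lsand}, Markov's inequality and the bound on the mean in Lemma
\ref{Lapp}, the two values of $D_i(x)$ differ by $\tO(n^{-3\delta/4})$. Thus
\eqref{margin} and \eqref{tail} give
\[
 \P^*(\tau>k_1)\ge S_{k_1}-\tO(n^{-3\delta/4})-2x_0=(\kappa/2-o(1))y_{k_1}^{-2}.
\]
Except with probability $O(n^{-10})$, all later thresholds lie between
$u_{m_i}(1\pm y_i^{-1/4})$, by \eqref{aH}. The values after step $k_1$ are
independent of the past, so the result follows from \eqref{Pi}.
\end{proof}

\begin{lemma}\label{Ldouble}
$v_{2n}-v_n\sim\kappa\log n/(2n)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Use the construction in Lemma \ref{Llift} with $K=2$. Let $Y_j^+$ be the larger
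value in pair $j$, and let
\begin{equation}\label{M}
 M(x):=\#\{j:Y_j\le x\}=N_n(\varphi(x))=2nx+O\bigl(nx^2+W(1+nx)^{2/3}\bigr).
\end{equation}
If a strategy $\rho$ for the $2n$ candidates hires the value $\xi$ in pair
$\bar\rho$, then
\[
 R'_\rho=R_{\bar\rho}+U_\rho+U^*_\rho,\qquad
 U_\rho:=\#\{j:Y_j^+\le\xi\},\quad U^*_\rho:=M(\xi)-M(Y_{\bar\rho}).
\]
Pair $j$ can be generated from $X_j$ and independent randomness, so $\bar\rho$ is
a randomized strategy for $X_1,\dots,X_n$. Moreover, $\bar\sigma=\tau$. Therefore
\begin{equation}\label{two}
 \E U_{\tau'}+\E U^*_{\tau'}\le v_{2n}-v_n\le\E U_\sigma+\E U^*_\sigma .
\end{equation}
Let $\rho$ be $\sigma$ or $\tau'$. By \eqref{mom} and H\"older's inequality,
\begin{equation}\label{err}
 \E\bigl[n\xi^3+W\xi(1+n\xi)^{2/3}\bigr]=O(1/n).
\end{equation}

\emph{The terms $U^*$.} If $\rho$ is odd, then $X'_{\rho+1}$ is uniform and
independent of the past, and $U^*_\rho=(M(\xi)-M(X'_{\rho+1}))_+$. Changing
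$X'_{\rho+1}$ changes $W$ by at most 1. We may thus integrate over
$X'_{\rho+1}\in(0,\xi)$ in \eqref{M}, and obtain from \eqref{err}
\[
 \E[U^*_\rho;\rho\text{ odd}]=n\E[\xi^2;\rho\text{ odd}]+O(1/n).
\]
We have $\E[\xi^2;\tau'=i]=\frac13\E[(H'_i)^3;\tau'\ge i]$ and
$\E[\xi^2;\sigma=2j-1]=\frac13\E[\varphi^{-1}(H_j)^3;\tau\ge j]$, where
$\varphi^{-1}(x)=x/2+O(x^2)$. Summing by \eqref{Hp2}, we find in both cases
\begin{equation}\label{odd}
 n\E[\xi^2;\rho\text{ odd}]=\frac{\kappa\log n}{6n}+O(1/n).
\end{equation}
Furthermore, $U^*_{\tau'}\ge0$, and $U^*_\sigma=0$ when $\sigma$ is even.

\emph{The term $U_\sigma$.} Pair $\tau$ contributes at most $\E H_\tau=O(1/n)$.
Given $X_1,\dots,X_n$ and the values in pair $\tau$, every other $Y^+_j$ is
uniform on $(Y_j,1)$. It is thus at most $\xi$ with probability at most
$(\xi-Y_j)_++\xi^2\ind{Y_j\le\xi}$. Hence, by \eqref{M} and \eqref{err},
\[
 \E U_\sigma\le\E\Bigl[\int_0^\xi M(x)\dd x+\xi^2M(\xi)\Bigr]+O(1/n)
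 =n\E\xi^2+O(1/n).
\]
Since $\E[\xi^2;\sigma=2j]\le\E[\xi^2;\sigma=2j-1]$, \eqref{odd} gives
$\E U_\sigma\le\kappa\log n/(3n)+O(1/n)$.

\emph{The term $U_{\tau'}$.} Apply Lemma \ref{Lplant}, with horizon $2n$, to pair
$j\le(1-\delta)n$, and integrate over its values $a,b$. Note that
$\int_0^u\int_0^u(u-\max(a,b))\dd a\dd b=u^3/3$, and that $x_0=o(1/m)$. For
$(2n)^\delta\le m\le(2n)^{1-2\delta}$ we obtain
\[
 \P(\tau'=2n-m,\ Y_j^+\le\xi)\ge\frac{\kappa-o(1)}{3n^2m}.
\]
Summing over $j$ and $m$, and then letting $\delta\to0$, we find
$\E U_{\tau'}\ge(\kappa-o(1))\log n/(3n)$.

Both sides of \eqref{two} have now been estimated by
$(\frac13+\frac16+o(1))\kappa\log n/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{Ldouble},
\[
 v-v_n=(\kappa+o(1))\sum_{j\ge0}\frac{\log(2^jn)}{2^{j+1}n}
 =(\kappa+o(1))\frac{\log n}n.\qedhere
\]
\end{proof}

\section{Finite memory}\label{Smem}

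Moser's strategy uses no memory and has bounded expected rank, so we may assume
that $r$ is large. Let $\ell:=\log^2r$. In this section, $\tO(a)$ is a quantity
bounded by $C\ell^Ca$. A probability is \emph{negligible} if it is $O(r^{-K})$
for every fixed $K$, uniformly in $n$. A history is \emph{regular} if its norm is
$O(\ell)$. By Lemma \ref{LW}, all histories $(X_1,\dots,X_k)$ are regular outside
a negligible event, and the same is true if we start from a given regular
history.

By \eqref{aH}, a regular history has threshold $u_m(1+\tO(y^{-1/3}))$. We use
repeatedly that if the thresholds at steps $k<i<j$ have this form, then these
steps are all passed with probability
\begin{equation}\label{surv}
 \tO\bigl((y_k/y_j)^2\bigr).
\end{equation}
To see this, disregard the steps with $y_i\le\ell^C$, and apply \eqref{Pi} to the
others.

\begin{lemma}\label{Lhigh}
Let $h,h'$ be regular histories of length $k-1$, with $k<n$ and $y\le r^3$.
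Suppose that $\Gamma:=N_h-N_{h'}$ vanishes on $[0,r/(2n)]$. Then, for
$x=\tO(y/n)$,
\begin{equation}\label{high1}
 D_h(x)-D_{h'}(x)=\tO(a(y)),\qquad a(y):=\min\bigl(y^2r^{-3/2},\,y^{1/2}\bigr).
\end{equation}
If furthermore $y\ge r^{1/2}$, then
\begin{equation}\label{high2}
 D_h(x)-D_{h'}(x)=\int\Gamma\dd F_m^*-\Gamma(x)+\tO(y^{1/4}).
\end{equation}
\end{lemma}

\begin{proof}
We have $D_h(x)-D_{h'}(x)=V(h,x)-V(h',x)-\Gamma(x)$, and
$|\Gamma(t)|\le C\ell(nt)^{1/2}\log(e+nt)$ for all $t$. In particular,
$\Gamma(x)=\tO(a(y))$, since $\Gamma(x)=0$ unless $r=\tO(y)$. By Lemma
\ref{Lsand}, it suffices to estimate $\int\Gamma\dd F_g$ for $g=(h,x)$ and
$g=(h',x)$.

Outside a negligible event, a value above $t$ can be hired after $g$ only at a
step $j$ with $nt=\tO(y_j)$. Hence \eqref{surv} shows that $F_g((t,1])$ is at
most $\tO((y/nt)^2)$ plus a negligible term. Use this for $nt\le r^{100}$, and
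for larger $t$ use that $F_g$ has mean $\tO(y/n)$. We obtain
\begin{equation}\label{tailint}
 \int_{nt>s}|\Gamma(t)|\dd F_g(t)=\tO\bigl(\min(y^2s^{-3/2},y^{1/2})\bigr)+O(r^{-20}),
 \qquad s\ge1.
\end{equation}
Taking $s=r/2$ gives \eqref{high1}.

Now run the optimal strategy and Moser's strategy on the same values after $g$.
Outside a negligible event, they can first disagree at step $i$ only if
$|X_i-u_{m_i}|=\tO(u_{m_i}y_i^{-1/3})$. Thus, by \eqref{Pi}, the total variation
distance between $F_g$ and $F_m^*$ is $\tO(y^{-1/3})$. Use this for
$nt\le y^{7/6}$. For larger $t$ use \eqref{tailint}, which holds for $F_m^*$ too.
Both parts contribute $\tO(y^{1/4})$, and \eqref{high2} follows.
\end{proof}

Suppose that a history $h$ has $r+q$ values, with $q\ge1$, and let $x_*$ be the
$r$-th smallest. Its \emph{completion} $h^\circ$ consists of the $r$ smallest
values and the points $x_*+(1-x_*)i/q$, $1\le i\le q$. For shorter histories, let
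$h^\circ:=h$. Then $\Delta_{h^\circ}=\Delta_h$ on $[0,x_*]$, and
\begin{equation}\label{compl}
 \Delta_{h^\circ}(x)=\Delta_h(x_*)\frac{1-x}{1-x_*}+O(1),\qquad x\ge x_*.
\end{equation}
Applying \eqref{norm} to the shorter of $[0,x_*]$ and $[x_*,1]$ gives
\[
 |\Delta_h(x_*)|\le C\|h\|(1+n(1-x_*))^{1/2}\log(e+nx_*),
\]
and it follows that $\|h^\circ\|\le C(1+\|h\|)$. If $h$ is regular, then
$x_*>r/(2n)$, so Lemma \ref{Lhigh} applies to $h$ and $h^\circ$.

Let $D_k^\circ$ and $H_k^\circ$ correspond to the completion of
$(X_1,\dots,X_{k-1})$. From now on, $\sigma$ denotes the strategy that uses the
threshold $H^\circ_k$ at steps $k<n$ with $y\le r^3$, and Moser's thresholds
afterwards. It has memory $r$. By \eqref{regret}, a step with $y\le r^3$
contributes $\E[q_k;\sigma\ge k]$ to its regret, where
\begin{equation}\label{qk}
 q_k:=\Bigl|\int_{H_k}^{H_k^\circ}D_k(x)\dd x\Bigr|=O(Z^2y^2/n)
\end{equation}
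by Lemma \ref{Lapp}. Hence negligible events make a negligible contribution.

\begin{lemma}\label{Lcrude}
The regret of $\sigma$ is $\tO(r^{-2})$. Moreover, there is a constant $b$ such
that if $n\ge r^2$, then the steps with $y\notin[r\ell^{-b},r\ell^b]$ contribute
$o(r^{-2})$.
\end{lemma}

\begin{proof}
The steps with $y>r^3$ are reached with probability $\tO(r^{-6})$, by
\eqref{surv}. They thus contribute $\tO(r^{-3})$, by the last claim in Lemma
\ref{Lapp}.

Divide the other steps into $O(\log r)$ blocks $\cB$ of the form
$Y\le y<2Y$, and assume that all histories are regular. Between $H_k$ and
$H_k^\circ$, the functions $D_k$ and $D_k^\circ$ have opposite signs. Hence
$|D_k|\le\alpha$ there, for some $\alpha=\tO(a(Y))$, by \eqref{high1}. Both
thresholds are at most some $\bar x=\tO(Y/n)$. Thus
$\sum_{k\in\cB}q_k\le\alpha\mu$, where $\mu$ is the sum over $k\in\cB$ of the
lengths of the intervals
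\[
 I_k:=\{x\le\bar x:|D_k(x)|\le\alpha\}.
\]
The block has $O(n/Y)$ steps, and it is reached with probability $\tO(Y^{-2})$.

By \eqref{slope}, $|I_k|\le2\alpha/m$. Since
$L_k(x)=1+(n-1)x+\Delta_{k-1}(x)$, \eqref{slope} and regularity also give
$n|I_k|=\tO(\alpha+1)$. Hence
\begin{equation}\label{mu1}
 \mu=\tO\bigl(\min(\alpha,(\alpha+1)/Y)\bigr).
\end{equation}
For $Y\ge r$, the block therefore contributes $\tO(Y^{-2})$. For $Y\le r$, we
have $Y^{-2}\alpha=\tO(r^{-3/2})$, and $\mu=\tO(r^{-1/2})$ by \eqref{mu1}. This
proves the first claim.

For the second, it suffices to show that if $n\ge r^2$ and $Y\le r$, then,
outside a negligible event,
\begin{equation}\label{mu2}
 \mu=\tO(\alpha/Y+Y/n);
\end{equation}
the block then contributes $\tO(Yr^{-3})$. If $Y\le\ell^C$, then \eqref{mu2}
follows from \eqref{mu1}. Otherwise we use that $D_k(x)$ drifts upwards with $k$.
Let $g$ be a regular history of length $k\in\cB$. For all $t,t'$, Lemma
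\ref{Lsand} gives
\[
 V(g,t)-V(g,t')\le V(g,t)-V(g,1)\le F_{(g,1)}([t,1]).
\]
The integral of the right-hand side over $t$ is $\tO(Y/n)$. Hence, by
\eqref{bellman} and \eqref{aG},
\[
 V(g,t')-V(g)\ge cY^2/n-\tO(Y/n)\ge cY^2/(2n).
\]
Take $g=(X_1,\dots,X_{k-1},x)$ and $t'=X_k$. By the symmetry of $V$,
\[
 D_{k+1}(x)-D_k(x)\ge cY^2/n-\ind{X_k\le x}.
\]
Outside a negligible event, there are only $\tO(1)$ steps $k\in\cB$ with
$X_k\le\bar x$. Between two such steps, a given $x$ belongs to $I_k$ at most
$1+C\alpha n/Y^2$ times. Integrating over $x\le\bar x$ gives \eqref{mu2}.
\end{proof}

In the remainder of the section, $n\ge r^2$. We call a step $k$ \emph{central} if
$r\ell^{-b}\le y\le r\ell^b$. There are $\tO(n/r)$ central steps. Let $k_1$ be
the last step with $y_{k_1}\le r^{1/4}$, and let $x_1:=(r+r^{2/3})/n$. For a
central step $k$, define
\begin{equation}\label{T}
 f(x):=\bar F_m(x)-\ind{x\le u_m},\qquad
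 T_k:=\sum_{i\le k_1:\,X_i>x_1}\bigl(f(X_i)-\bar f\,\bigr),
\end{equation}
where $\bar f$ is the average of $f$ over $(x_1,1]$. Note that $|f|\le1$, that
$f$ has total variation at most 2, and that $\int|f|\le2u_m=\tO(r/n)$.

\begin{lemma}\label{Llocal}
Let $k$ be central. Outside a negligible event,
\begin{equation}\label{loc1}
 n(H_k-H_k^\circ)=T_k+\tO(r^{3/8})=\tO(r^{1/2}),
\end{equation}
and, for all $t$ with $n|t-H_k^\circ|=\tO(r^{1/2})$,
\begin{equation}\label{loc2}
 \Bigl|\int_{H_k}^tD_k(x)\dd x\Bigr|=\tfrac12n(H_k-t)^2+\tO(r^{5/6})/n.
\end{equation}
\end{lemma}

\begin{proof}
Assume that all histories are regular. By \eqref{aH}, $H_k$, $H_k^\circ$ and $t$
lie inside an interval $J$ around $u_m$ of length $\tO(r^{2/3})/n$. On $J$, the
function $\Delta_{k-1}$ varies by $\tO(r^{1/3})$, and $V(X_1,\dots,X_{k-1},\cdot)$
varies by at most 1. Since $D_k$ changes sign at $H_k$,
\[
 D_k(x)=n(H_k-x)+\tO(r^{1/3}),\qquad x\in J.
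\]
The same holds for the completed history. Together with \eqref{high1}, this gives
$n(H_k-H_k^\circ)=\tO(r^{1/2})$, and then \eqref{loc2}. Let $\Gamma$ be the
difference between the two counting functions. By \eqref{high2},
\[
 n(H_k-H_k^\circ)=\int\Gamma\dd F_m^*-\Gamma(u_m)+\tO(r^{1/3})
 =\int f\dd\Gamma+\tO(r^{1/3}).
\]

Here $\Gamma=\Delta_{k-1}-\Delta^\circ_{k-1}$ vanishes on $[0,x_*]$, and
$nx_*=r+\tO(r^{1/2})$, so $x_*<x_1$. By \eqref{compl} and integration by parts,
$\int_{(x_*,1]}f\dd\Delta^\circ_{k-1}=O(1)$. Similarly,
$\int_{(x_*,x_1]}f\dd\Delta_{k-1}=\tO(r^{1/3})$. There remains
\[
 \int_{(x_1,1]}f\dd\Delta_{k-1}
 =\sum_{i<k}\bigl(f(X_i)\ind{X_i>x_1}-(1-x_1)\bar f\,\bigr).
\]
The terms with $i\le k_1$ sum to $T_k-\bar f\Delta_{k_1}(x_1)=T_k+O(1)$. The other
terms are independent, bounded and centred, with total variance $\tO(r^{3/4})$.
By Bernstein's inequality, their sum is $\tO(r^{3/8})$ outside a negligible
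event.
\end{proof}

We next replace the event of reaching step $k$ by one that does not involve the
values in $T_k$. Let $\widetilde X$ be the sequence $X$ with every value above
$x_1$ replaced by a fresh uniform value in $(x_1,1)$; it has the same distribution
as $X$. Let $\cA$ be the event that the optimal strategy, run on $\widetilde X$,
continues beyond step $k_1$, and let
\[
 \cA_k:=\cA\cap\{X_i>u_{m_i}\text{ for }k_1<i<k\}.
\]
By \eqref{tail} and \eqref{Pi}, uniformly for central $k$,
\begin{equation}\label{PA}
 \P(\cA_k)=S_{k_1}\Pi(k_1,k)=(\kappa/2+o(1))y^{-2}.
\end{equation}

\begin{lemma}\label{Lreach}
Let $k$ be central, and let $\rho$ be any strategy with regret $\tO(r^{-2})$.
Then
\[
 \P(\cA_k\setminus\{\rho\ge k\})=\tO(r^{-33/16}),\qquad
 \P(\{\sigma\ge k\}\setminus\cA_k)=\tO(r^{-33/16}).
\]
\end{lemma}

\begin{proof}
Up to step $k_1$, and outside a negligible event, the optimal thresholds for $X$
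and $\widetilde X$ are below $x_1$. By \eqref{high1}, the advantages at values
below either threshold differ by $\tO(1/r)$. Hence, by Lemma \ref{Lstab}, the
symmetric difference of any two of $\cA$, $\{\tau>k_1\}$, $\{\rho>k_1\}$ and
$\{\sigma>k_1\}$ has probability $\tO(1/r)$. Also, $\Pi(k_1,k)=\tO(r^{-3/2})$.

Outside a negligible event, $\sigma\ge k$ implies that
$X_i>u_{m_i}(1-y_i^{-1/4})$ for $k_1<i<k$. By \eqref{Pi}, the latter event has
probability $\Pi(k_1,k)(1+O(r^{-1/16}))$, and it is independent of what happened
up to step $k_1$. This proves the second estimate.

For the first, $\P(\cA_k,\ \rho\le k_1)=\tO(r^{-5/2})$ by the same independence.
It remains to consider $\cA_k\cap\{\rho=i\}$ with $k_1<i<k$, where necessarily
$X_i>u_{m_i}$. The cases with $X_i\le u_{m_i}(1+y_i^{-1/4})$ have total
probability at most
\[
 \sum_iC\P(\cA_k)u_{m_i}y_i^{-1/4}=\tO(r^{-33/16}).
\]
Let $p_i$ be the probability that $\rho=i$, that $X_i>u_{m_i}(1+y_i^{-1/4})$, and
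that the history before step $i$ is regular. On this event
$D_i(X_i)\le-cy_i^{3/4}$, by \eqref{aD}. Thus \eqref{regret} gives
$\sum_ip_iy_i^{3/4}=\tO(r^{-2})$. Apart from a negligible event, the remaining
cases have probability at most
\[
 \sum_ip_i\Pi(i,k)\le Cy^{-3/4}\sum_ip_iy_i^{3/4}=\tO(r^{-11/4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemma \ref{Lcrude} proves \eqref{t3a}.

Let $k$ be central. Let $\cG$ be generated by the values $X_i\le x_1$ with
$i\le k_1$, together with their indices, by all $X_i$ with $k_1<i<k$, and by all
auxiliary randomness. Then $\cA_k\in\cG$. Given $\cG$, the values occurring in
$T_k$ are independent and uniform on $(x_1,1)$. Outside a negligible event, their
number is $n(1-\tO(r^{-1/4}))$, and thus
\begin{equation}\label{var}
 \E(T_k\mid\cG)=0,\qquad \E(T_k^2\mid\cG)=s_k^2+\tO(r^{3/4}),\qquad
 s_k^2:=n\int_{r/n}^1f(x)^2\dd x .
\end{equation}
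Since $\E T_k^4=\tO(r^2)$, negligible events can be ignored in the calculations
below.

By \eqref{qk} and Lemma \ref{Llocal}, $2nq_k=T_k^2+\tO(r^{7/8})=\tO(r)$ outside a
negligible event. Lemma \ref{Lreach} and \eqref{var} therefore give
\begin{equation}\label{upper}
 2n\E[q_k;\sigma\ge k]\le\P(\cA_k)s_k^2+\tO(r^{-17/16}).
\end{equation}

Conversely, let $\rho$ be any strategy with memory $r$. For the lower bound in
\eqref{t3b}, we may assume that its regret is at most $\kappa r^{-2}$. If $\rho$
reaches step $k$, it hires when $X_k$ lies in a set determined by the $r$
remembered values and the auxiliary randomness. Let $t$ be the measure of this
set. Since $D_k$ is decreasing, the conditional regret at this step is at least
$|\int_{H_k}^tD_k|$.

By \eqref{loc1}, there is a constant $\beta=\tO(r^{1/2})$ such that, outside a
negligible event, $H_k$ lies in the interval $[H_k^\circ-\beta/n,H_k^\circ+\beta/n]$.
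Replacing $t$ by the nearest point $t'$ of this interval can then only decrease
the integral. Let $\zeta:=n(H_k^\circ-t')$ if $N_{k-1}(x_1)\ge r$, and $\zeta:=0$
on the negligible complementary event. Then $\zeta$ is $\cG$-measurable and
$|\zeta|\le\beta$. By Lemmas \ref{Llocal} and \ref{Lreach}, $2n$ times the
contribution of step $k$ to the regret of $\rho$ is at least
\begin{equation}\label{lower}
 \E\bigl[(T_k+\zeta)^2;\cA_k\bigr]-\tO(r^{-17/16})
 \ge\P(\cA_k)s_k^2-\tO(r^{-17/16}),
\end{equation}
where we used \eqref{var}.

Sum \eqref{upper} and \eqref{lower} over the central steps. By Lemma
\ref{Lcrude} and \eqref{PA},
\begin{equation}\label{sum}
 v_n(r)-v_n=(\kappa+o(1))\sum_{k\text{ central}}\frac{s_k^2}{4ny^2}+o(r^{-2}).
\end{equation}
By \eqref{moserlaw}, $f(su_m)\to\psi(s)$, where $\psi(s):=-2s/3$ for $s\le1$ and
$\psi(s):=1/(3s^2)$ for $s>1$; moreover, $|f(su_m)|\le C\min(1,s^{-2})$. Write
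$m=2nt/r$. Then $y=r/(2t)$ and $nu_m\sim r/t$, so that, for fixed $t$,
$s_k^2\sim(r/t)\int_t^\infty\psi(s)^2\dd s$. By dominated convergence, $r^2$ times
the sum in \eqref{sum} tends to
\[
 \int_0^\infty2t\int_t^\infty\psi(s)^2\dd s\dd t
 =\int_0^\infty s^2\psi(s)^2\dd s=\frac4{45}+\frac19=\frac15 .
\]
This proves \eqref{t3b}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{LW}}\label{App}

Let $0\le i<j\le n$ be integers and $t\ge1$. By Bernstein's inequality,
\[
 \P\bigl(|\Delta_n(j/n)-\Delta_n(i/n)|>t(j-i)^{1/2}\log(e+j)\bigr)\le2(e+j)^{-ct}.
\]
For large $t$, the sum of these bounds over $i$ and $j$ is at most $Ce^{-ct}$.
Suppose that none of the events occurs. Then $\Delta_n$ varies by at most
$2+t\log(e+j)$ on $[(j-1)/n,j/n]$. Rounding the endpoints in \eqref{norm}, we
obtain $\|(X_1,\dots,X_n)\|\le Ct$. Thus this norm has an exponential moment that
is bounded uniformly in $n$.

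Finally, $(\Delta_k)_k$ is a martingale and \eqref{norm} is a seminorm of
$\Delta_h$. Hence $\exp(c\|(X_1,\dots,X_k)\|)$ is a submartingale, and the lemma
follows by Doob's inequality. \qed

\end{document}
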